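\documentclass[a4paper, 12pt]{article}

\usepackage[margin = 2.4cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[title]{appendix}
\usepackage{cite}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{The exact rate of server saturation in skewed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study networks of dispatchers and single-server queues in which each task joins a shortest queue among the servers compatible with its dispatcher. Goldsztajn, Borst and van Leeuwaarden proved that the queue of a server diverges if the server is compatible with a diverging number of dispatchers of bounded degree. We determine the size of this effect up to an additive constant. Suppose that a server is compatible with $N$ dispatchers of degree at most $a$ and arrival rate at least $\lambda$, whose servers have rates at most $\mu$. Whatever the rest of the network is, its long-run queue length is at least $\log N / [(a - 1)\log((a - 1)\mu / \lambda)]$ minus a term with an exponential tail, and dandelion networks attain this value. Both bounds are nonasymptotic, are uniform in $N$ and $a$ while the load $\lambda / [(a - 1)\mu]$ stays below a constant smaller than one, and extend to heterogeneous degrees and rates. As a consequence, the degrees need not be bounded. For fixed rates, saturation is guaranteed if and only if $a \log a = o(\log N)$, and under a power-of-$d$ scheme if and only if $\log a = o(\log N)$.
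\end{abstract}

\section{Introduction}
\label{sec: introduction}

A task in a data center or a content delivery network can usually be processed by only some of the servers, such as those that store the data it needs. A server that stores a broad range of data is therefore offered work by many streams of tasks, each of which may have few alternatives. If tasks join the shortest eligible queue, then this server keeps attracting work for as long as any one of the streams finds its alternatives more congested.

Goldsztajn, Borst and van Leeuwaarden \cite{GBL} made this effect rigorous for a bipartite graph of dispatchers and servers. They call the neighborhood of a server skewed if it contains a diverging number of dispatchers of bounded degree, and their main theorem says that the queue length of such a server tends to infinity in probability. The theorem gives no rate and does not cover degrees that grow. Its authors propose the study of saturation in finite networks as future work, particularly for the symmetric networks that they call dandelions.

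We carry out this study for arbitrary networks. We associate an explicit index with the neighborhood of a server and show that the queue length is at least this index, up to an error of constant order. In dandelion networks it equals the index, up to an error of the same order.

\subsection{Overview of the main result}

Fix a server $u$. Suppose that dispatcher $d$ is compatible with $u$ and with $b_d$ other servers, and let $\rho_d < 1$ be its arrival rate divided by the total service rate of those $b_d$ servers. In the simplest case, the index is the solution $\ell$ of
\[
\sum_d \rho_d^{\,b_d \ell} = 1.
\]
We prove that the long-run probability that $u$ has at most $\ell - s$ tasks is exponentially small in $s$. The constants depend neither on the number of dispatchers, nor on their degrees, nor on how their sets of servers overlap. The network need not be stable.

\subsubsection*{Dandelion networks}

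In a dandelion the dispatchers share some central servers, and their other servers are private. It was observed in \cite{GBL} that a central queue should resemble a high order statistic of the private queues. The $b_d$ private servers of $d$ all have at least $k$ tasks with probability roughly $\rho_d^{\,b_d k}$, so $\ell$ is the natural candidate for that statistic. For the upper bound we prove such a tail estimate uniformly in $b_d$, and combine it with flow balance at the central servers.

\subsubsection*{General networks}

In general, the sets of servers of different dispatchers overlap, and a single departure affects many dispatchers at once. The proof in \cite{GBL} avoids this by discarding dispatchers until a dandelion remains. This may discard all but a small power of their number, so it is not suited to finding the right constant.

We keep all the dispatchers, and count tasks by origin instead of by location. A departing task came from only one dispatcher, so these counts never jump simultaneously. After adding fictitious departures, they become \emph{independent} finite-buffer $M/M/1$ queues, however the servers are shared. Two drift estimates then show that a dispatcher with a large count typically sees long queues at all of its servers. Such dispatchers soon send tasks to $u$ unless its queue is long too.

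\subsection{Several examples}

Suppose that $u$ is compatible with $N$ dispatchers of degree $a$. If $a$ and the rates are fixed, then the queue of $u$ is at least of order $\log N$, and we identify the best constant. For example, Figure 1 of \cite{GBL} simulates dandelions with four central servers, three private servers per dispatcher and load $0.95$. Our results show that the mean central queue length in these networks is $\log(N) / [3\log(1 / 0.95)] + O(1)$, which grows like $6.5\log N$.

The results also cover networks without any skewed neighborhood in the sense of \cite{GBL}. If the rates are fixed and $a = \lfloor\sqrt{\log N}\rfloor$, then the queue length is at least $(2 - o(1))\sqrt{\log N} / \log\log N$ with high probability. If instead the load $\rho_d$ is a fixed constant, then saturation occurs whenever $a = o(\log N)$. If $a$ and the service rates are fixed, then it occurs even for arrival rates that vanish like $N^{-o(1)}$.

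\subsection{Related work}

Much of the literature on compatibility constraints seeks connectivity conditions under which a network performs like a fully flexible system; see \cite{MBL, RM, WZS}. The closest work to ours is \cite{GBL}, from which we take the model, the dandelion networks, the monotonicity in the rates and the use of flow balance at a saturated server. Goldsztajn and Ferragut \cite{GF} use the network transformations of \cite{GBL} to obtain geometric lower bounds for the mean fraction of servers with at least $k$ tasks. Their bounds involve the quantity $\rho^{bk}$ as well, but concern network averages and do not show that a given queue is long with high probability.

For one dispatcher with $b$ servers and load $\rho$, the stationary tail of the shortest queue decays at rate $\rho^b$. This is due to Kingman \cite{Kingman} for two identical servers and to Kobayashi, Sakuma and Miyazawa \cite{KSM} in general; see also Foley and McDonald \cite{FM}. Those results are asymptotic for a fixed system, whereas we need bounds that are uniform in $b$. We borrow from \cite{FM, KSM} the idea that the queues stay balanced after an exponential change of measure. Proving balance through a drift inequality is in the spirit of \cite{ES}.

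Finally, Bansal, Prabhu, Singla and Sundaram \cite{BPSS} recently introduced a ratio of logarithms, called log-skewness, that bounds the optimal maximum load from below, up to a constant factor, in a two-choice allocation problem on irregular graphs. It is similar in form to our index, but their model has no departures.

\subsection{Organization of the paper}

Section \ref{sec: model} describes the model and Section \ref{sec: main} states the results. Section \ref{sec: drift} collects basic facts about drifts and stationary distributions. Section \ref{sec: dandelion} proves the upper bound for dandelions. Section \ref{sec: marks} constructs the independent counts, and Section \ref{sec: proof} uses them to prove the lower bound. Two preliminary lemmas and the corollaries are proved in Appendix \ref{app: proofs}.

\section{Model description}
\label{sec: model}

We use the model of \cite{GBL}. A network is a finite bipartite graph $G = (D, S, E)$ of dispatchers and servers. We write $\calN(d) \neq \emptyset$ for the set of servers compatible with dispatcher $d$, and $\calN(u)$ for the set of dispatchers compatible with server $u$. The degree of $d$ is $\deg(d) := |\calN(d)|$.

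Tasks arrive at the dispatchers as independent Poisson processes with rates $\lambda(d) > 0$. A task arriving at $d$ joins a shortest queue in $\calN(d)$, with ties broken uniformly at random. Server $v$ completes tasks at exponential rate $\mu(v) > 0$, and we let $\mu(U) := \sum_{v \in U} \mu(v)$. The number of tasks at $v$ at time $t$ is $\bX(t, v)$, and the Markov chain $\bX$ on $\N^S$, where $\N = \{0, 1, \dots\}$, is called the load balancing process. By \cite[Theorem 2.5]{FC}, it is ergodic if
\begin{equation}
\label{eq: ergodicity}
\sum_{d : \calN(d) \subset U} \lambda(d) < \mu(U) \quad \text{for all} \quad \emptyset \neq U \subset S.
\end{equation}
We do not assume this condition. Given a sequence of networks, we say that the servers $u_n$ \emph{saturate} if
\[
\lim_{n \to \infty} \liminf_{t \to \infty} P\left(\bX_n(t, u_n) \geq k\right) = 1 \quad \text{for all} \quad k \in \N.
\]

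We also consider power-of-$d$ schemes, writing $h \geq 2$ for the sample size because $d$ denotes a dispatcher. Under the power-of-$h$ scheme, each task samples $\min\{h, \deg(d)\}$ compatible servers uniformly without replacement, and joins a shortest sampled queue. This scheme is used only where we say so.

\section{Main result}
\label{sec: main}

Throughout the paper, $r \in (0, 1)$ and $\kappa \geq 1$ are fixed constants.

\begin{definition}
\label{def: index}
Let $u \in C \subset S$ and $\emptyset \neq \calA \subset \calN(u)$. For $d \in \calA$, define
\[
B_d := \calN(d) \setminus C, \quad b_d := |B_d|, \quad m_d := \mu(B_d) \quad \text{and} \quad \rho_d := \frac{\lambda(d)}{m_d}.
\]
The pair $(C, \calA)$ is \emph{admissible} for $u$ if:
\begin{enumerate}
\item[(a)] $B_d \neq \emptyset$ and $\rho_d \leq r$ for all $d \in \calA$,
\item[(b)] $\mu(v) \leq \kappa\mu(w)$ for all $v, w \in C \cup \bigcup_{d \in \calA} B_d$.
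\end{enumerate}
The \emph{skewness index} of an admissible pair is
\[
\ell := \min\Big\{\xi \geq 0 : \sum_{d \in \calA} \rho_d^{\,b_d \xi} \leq |C|\Big\}.
\]
\end{definition}

The basic choice is $C = \{u\}$, and larger sets are useful when the dispatchers have several servers in common. The sets $B_d$ may overlap in any way, and their servers may receive tasks from dispatchers outside $\calA$. Our main result is the following.

\begin{theorem}
\label{the: main}
There is a constant $K$, depending only on $r$ and $\kappa$, with the following property. Consider any network, any server $u$ and any pair that is admissible for $u$, with skewness index $\ell$. Then, for every initial distribution,
\begin{equation}
\label{eq: main}
\limsup_{t \to \infty} P\left(\bX(t, u) \leq \ell - s\right) \leq K\e^{-s / K} \quad \text{for all} \quad s \geq 0.
\end{equation}
Moreover, $\liminf_{t \to \infty} E[\bX(t, u)] \geq \ell - K$.
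\end{theorem}

The next theorem shows that $\ell$ cannot be improved by more than an additive constant. We call a network a \emph{dandelion} with set of central servers $C$ if $\calN(d) = C \cup B_d$ for every $d \in D$, where $C$ and the sets $B_d$ form a partition of $S$. Unlike in \cite{GBL}, the sets $B_d$ may have different sizes.

\begin{theorem}
\label{the: dandelion}
There is a constant $K$, depending only on $r$ and $\kappa$, with the following property. Consider a dandelion and a central server $u$ such that $(C, D)$ is admissible for $u$, with skewness index $\ell$. Then $\bX$ is ergodic and its stationary distribution $X$ satisfies
\[
P\left(|X(u) - \ell| \geq s\right) \leq K\e^{-s / K} \quad \text{for all} \quad s \geq 0, \quad \text{and} \quad E\left|X(u) - \ell\right| \leq K.
\]
\end{theorem}

Every admissible pair has the same index as a dandelion, namely the one obtained by keeping $C$ and giving each $d \in \calA$ a private copy of $B_d$. Thus no arrangement of the sets $B_d$ can make the mean queue length of $u$ smaller than in this dandelion by more than a constant. The two theorems also yield an exact criterion for saturation.

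\begin{corollary}
\label{cor: criterion}
Consider a sequence of networks with pairs $(C_n, \calA_n)$ that are admissible for servers $u_n$. These servers saturate if
\begin{equation}
\label{eq: criterion}
\lim_{n \to \infty} \frac{1}{|C_n|}\sum_{d \in \calA_n} \rho_d^{\,b_d k} = \infty \quad \text{for all} \quad k \in \N,
\end{equation}
where $\rho_d$ and $b_d$ refer to the $n$th network. If the networks are dandelions with central servers $C_n$ and $\calA_n = D_n$, then \eqref{eq: criterion} is also necessary.
\end{corollary}

To compare with \cite{GBL}, let $\alpha = (a, \lambda, \mu)$ and recall their notation
\[
\calN^\alpha(u) := \left\{d \in \calN(u) : \deg(d) \leq a,\ \lambda(d) \geq \lambda,\ \mu(v) \leq \mu \ \text{for all}\ v \in \calN(d)\right\}.
\]
Theorem 1 of \cite{GBL} states that the servers $u_n$ saturate if $|\calN_n^\alpha(u_n)| \to \infty$ for a fixed $\alpha$. The following corollary gives the optimal rate in that theorem. It needs no lower bound on the service rates and no upper bound on the arrival rates.

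\begin{corollary}
\label{cor: rate}
Let $N \geq 1$ and $a \geq 2$ be integers, let $0 < \lambda \leq r(a - 1)\mu$, and define
\begin{equation}
\label{eq: homogeneous index}
\ell := \frac{\log N}{(a - 1)\log\left[(a - 1)\mu / \lambda\right]}.
\end{equation}
If $|\calN^\alpha(u)| \geq N$, then the conclusions of Theorem \ref{the: main} hold for this $\ell$, with $K$ depending only on $r$. Conversely, there is an ergodic network with $|\calN^\alpha(u)| = N$ and $E|X(u) - \ell| \leq K$.
\end{corollary}

The set $\calN^\alpha(u)$ can only grow when $a$ increases or $\lambda$ decreases. Hence the restrictions on $\alpha$ can always be met, and Corollary \ref{cor: rate} contains the theorem of \cite{GBL}. It also determines how fast the degrees may grow.

\begin{corollary}
\label{cor: threshold}
Fix $\lambda, \mu > 0$, and let $N_n \to \infty$ and $a_n \geq 2$ be integers. Put $\alpha_n := (a_n, \lambda, \mu)$. Say that saturation is \emph{guaranteed} if the servers $u_n$ saturate in every sequence of networks with $|\calN_n^{\alpha_n}(u_n)| \geq N_n$.
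\begin{enumerate}
\item[(a)] Saturation is guaranteed if and only if $a_n\log a_n = o(\log N_n)$.
\item[(b)] Under the power-of-$h$ scheme with a fixed $h \geq 2$, saturation is guaranteed if and only if $\log a_n = o(\log N_n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
No upper bound in terms of $\ell$ can hold in all networks, because other dispatchers may overload $u$. We have not tried to optimize $K$, and the constant given by the proofs diverges as $r \to 1$ or $\kappa \to \infty$.
\end{remark}

Changing the unit of time affects neither $\ell$ nor the conclusions of the theorems. In their proofs we therefore assume that the service rates in (b) of Definition \ref{def: index} lie in $[1 / \kappa, 1]$. In particular,
\begin{equation}
\label{eq: normalization}
b_d / \kappa \leq m_d \leq b_d \quad \text{and} \quad \lambda(d) \leq b_d \quad \text{for all} \quad d \in \calA.
\end{equation}

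\section{Drift analysis}
\label{sec: drift}

All the Markov chains below have a countable state space and a bounded total jump rate. If $A$ is the rate matrix, then the drift of a function $f$ is $Af(x) := \sum_y A(x, y)[f(y) - f(x)]$. We repeatedly use that
\begin{equation}
\label{eq: zero drift}
E[Af(X)] = 0 \quad \text{if $X$ is stationary and $f$ is bounded.}
\end{equation}

We construct $\bX$ from independent Poisson processes of arrivals and potential departures. A potential departure from $v$ occurs at rate $\mu(v)$ and removes a task if there is one. Each arrival at $d$ carries an independent uniformly random ranking of $\calN(d)$, and joins the first shortest queue in this ranking.

This construction makes sense on $\Nbar^S$, where $\Nbar := \N \cup \{\infty\}$ and $\infty \pm 1 = \infty$. A dispatcher that has access to a finite queue never uses an infinite one. So deleting a server has the same effect on such a dispatcher as giving the server infinitely many tasks.

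\subsection{Some useful properties}

The first lemma is a version of the monotonicity results in \cite[Section 7]{GBL}. The second uses the classical argument of Loynes \cite{Loynes} to dispense with ergodicity. Both are proved in Appendix \ref{app: proofs}.

\begin{lemma}
\label{lem: monotonicity}
Let $\bX$ and $\bX'$ be load balancing processes on the same graph with values in $\Nbar^S$. If $\lambda \leq \lambda'$, $\mu \geq \mu'$ and $\bX(0) \leq \bX'(0)$ coordinatewise, then they can be coupled so that $\bX(t) \leq \bX'(t)$ for all $t \geq 0$.
\end{lemma}

\begin{lemma}
\label{lem: stationary}
Fix a server $u$ and an initial distribution. Either $P(\bX(t, u) \leq k) \to 0$ as $t \to \infty$ for all $k \in \N$, or there is a stationary distribution $X$ on $\Nbar^S$ such that $X(u) < \infty$ almost surely and
\[
\limsup_{t \to \infty} P\left(\bX(t, u) \leq k\right) \leq P\left(X(u) \leq k\right) \quad \text{for all} \quad k \in \N.
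\]
\end{lemma}

We also need flow balance, which plays a similar role in \cite[Proposition 2]{GBL}. Let $X$ be stationary, and let $\Lambda(v, k)$ be the mean rate of the tasks that join $v$ and find there a finite number of tasks that is at least $k$. Applying \eqref{eq: zero drift} to $\ind{x(v) \leq j}$ and summing over $j \geq k$ gives
\begin{equation}
\label{eq: flow}
\Lambda(v, k) = \mu(v)P\left(k < X(v) < \infty\right).
\end{equation}

\section{Dandelion networks}
\label{sec: dandelion}

In this section we prove the upper bound in Theorem \ref{the: dandelion}. The lower bound is a special case of Theorem \ref{the: main}, whose proof does not use this section.

\subsection{A tail bound for one dispatcher}

\begin{lemma}
\label{lem: tail}
Consider a single dispatcher with arrival rate $\lambda$ and a set $B$ of $b$ servers with rates in $[1 / \kappa, 1]$. Let $m := \mu(B)$ and suppose that $\rho := \lambda / m \leq r$. There is a constant $K_0$, depending only on $r$ and $\kappa$, such that the stationary distribution satisfies
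\[
p_k := P\Big(\min_{v \in B} X(v) \geq k\Big) \leq \rho^{\,b(k - K_0)} \quad \text{for all} \quad k \in \N.
\]
\end{lemma}

\begin{proof}
We first work with the finite chain in which a task is rejected if every queue has $n$ tasks, and obtain bounds that do not depend on $n$. Let $\theta := \rho^b$ and $H(x) := \max_v x(v)$, and note that $\nu := E[\theta^{-H(X) / 2}]$ is finite and at least one. Fix an integer $L \geq 1$ with $r^L \leq 1 / (4\kappa)$, and define
\[
f(x) := \prod_{v \in B} \left(1 + \rho^{L - x(v)}\right) \quad \text{and} \quad \sigma(j) := \frac{\rho^{L - j}}{1 + \rho^{L - j}}.
\]
The function $\sigma$ is increasing, with $\sigma(0) \leq r^L$ and $\sigma(L) = 1 / 2$. An arrival to a queue of length $j$ multiplies $f$ by $1 + (1 / \rho - 1)\sigma(j)$, and a departure from it multiplies $f$ by $1 - (1 - \rho)\sigma(j)$. Therefore
\[
Af(x) \leq (1 - \rho)f(x)\Big[m\,\sigma\big(\min_v x(v)\big) - \sum_{v : x(v) > 0} \mu(v)\sigma(x(v))\Big].
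\]
The bracket is nonpositive if no queue is empty. It is also nonpositive if some queue is empty and at least $b / 2$ queues have $L$ or more tasks, because it is then at most $mr^L - b / (4\kappa)$. In the remaining case $f(x) \leq 2^b\theta^{-H(x) / 2}$ and the bracket is at most $m$. Thus, in every state,
\begin{equation}
\label{eq: drift of product}
Af(x) \leq m\,2^b\,\theta^{-H(x) / 2}.
\end{equation}

Fix $k \geq L$, and let $F := \theta^{L - k}$ and $V := \log(f + F)$. A jump from $x$ to $x'$ changes $V$ by $\log(1 + w)$, where $w := [f(x') - f(x)] / [f(x) + F]$. We have $\log(1 + w) \leq w$ for all $w > -1$, and $\log(1 + w) \leq w - w^2 / 2$ if also $w \leq 0$. When $\min_v x(v) \geq k$ we have $f(x) \geq F$, so every departure has $w \leq -(1 - r) / 4$, and departures occur at total rate $m$. Hence \eqref{eq: drift of product} gives
\[
AV(x) \leq \frac{m\,2^b\,\theta^{-H(x) / 2}}{F} - \frac{m(1 - r)^2}{32}\ind{\min_v x(v) \geq k}.
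\]
By \eqref{eq: zero drift}, $p_k \leq 32(1 - r)^{-2}\,2^b\,\theta^{k - L}\nu$. This inequality is trivially true for $k < L$ as well.

Flow balance \eqref{eq: flow} holds for the finite chain, so
\[
P(H(X) > k) \leq \kappa\sum_{v \in B} \mu(v)P(X(v) > k) \leq \kappa\lambda p_k \leq \kappa b\,p_k.
\]
Since $32(1 - r)^{-2}\,2^b\kappa b \leq [128\kappa(1 - r)^{-2}]^b$ and $\theta \leq r^b$, there is a constant $L_1 = L_1(r, \kappa)$ such that
\begin{equation}
\label{eq: bootstrap}
\max\left\{p_k, P(H(X) > k)\right\} \leq \theta^{k - L_1}\nu \quad \text{for all} \quad k \in \N.
\end{equation}
It follows that, for any integer $j > 2L_1 + 1$,
\[
\nu \leq \theta^{-j / 2} + \sum_{k \geq j} \theta^{-(k + 1) / 2}P(H(X) > k) \leq \theta^{-j / 2} + \frac{r^{(j - 1) / 2 - L_1}}{1 - \sqrt{r}}\,\nu.
\]
Choose $j = j(r, \kappa)$ so that the last fraction is at most $1 / 2$. Then $\nu \leq 2\theta^{-j / 2}$, and \eqref{eq: bootstrap} shows that both $p_k$ and $P(H(X) > k)$ are at most $\theta^{k - K_0}$ for a suitable $K_0(r, \kappa)$.

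The bound on $H(X)$ makes the stationary laws of the finite chains tight. Any limit point as $n \to \infty$ solves the balance equations of the original chain, which is ergodic by \eqref{eq: ergodicity}. It is therefore the stationary law of that chain, and it inherits the bound on $p_k$.
\end{proof}

\subsection{Queue lengths of central servers}

\begin{proof}[Proof of Theorem \ref{the: dandelion}]
Condition \eqref{eq: ergodicity} holds because the sets $B_d$ are disjoint and $\lambda(d) < m_d$. In view of Theorem \ref{the: main}, it remains to bound the upper tail of $X(u)$. By Lemma \ref{lem: monotonicity}, we may lower the rates of all the central servers to $1 / \kappa$. This preserves ergodicity and the value of $\ell$, and it makes the central servers exchangeable.

If the central servers start with infinitely many tasks, then each $B_d$ evolves as the isolated system of Lemma \ref{lem: tail}. Lemma \ref{lem: monotonicity} thus implies that
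\[
P\Big(\min_{v \in B_d} X(v) \geq k\Big) \leq \rho_d^{\,b_d(k - K_0)}.
\]
A task from $d$ can join a central queue of length at least $k$ only on the event on the left. Summing \eqref{eq: flow} over $C$, we obtain
\[
\frac{|C|}{\kappa}P(X(u) > k) \leq \sum_{d \in D} \lambda(d)\rho_d^{\,b_d(k - K_0)} \leq \frac{1}{1 - r}\sum_{d \in D} \rho_d^{\,b_d(k - K_0 - 1)},
\]
where we used $\lambda(d)\rho_d^{\,b_d} \leq b_d r^{b_d} \leq 1 / (1 - r)$. For $k \geq \ell + K_0 + 1$, the last sum is at most $|C|r^{k - \ell - K_0 - 1}$ by the definition of $\ell$. Hence
\[
P(X(u) > k) \leq \frac{\kappa}{1 - r}\,r^{k - \ell - K_0 - 1}.
\]
This gives the tail bound for a suitable $K$. The bound on the mean follows by integrating over $s$ and enlarging $K$.
\end{proof}

\section{Marked tasks}
\label{sec: marks}

Fix an arbitrary network, a pair $(C, \calA)$ that is admissible for $u$, and a stationary distribution $X$ on $\Nbar^S$ with $X(u) < \infty$ almost surely. Let $\gamma_d$ be the stationary rate at which $d \in \calA$ sends tasks to $C$. Since $d$ is compatible with $u$, its tasks only join finite queues. Thus \eqref{eq: flow} with $k = 0$ gives
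\begin{equation}
\label{eq: flow to C}
\sum_{d \in \calA} \gamma_d \leq \mu(C) \leq |C|.
\end{equation}

\subsection{Construction of independent counters}

Fix an integer $k \geq 1$ and let $n_d := b_d k$. We enlarge the state $x$ of the network by giving each $d \in \calA$ three attributes: a \emph{counter} $q_d \in \{0, \dots, n_d\}$, a number $y_d(v) \in \N$ of \emph{marks} at each server $v \in B_d$, and a status that is either \emph{intact} or \emph{spoiled}. We set $y_d(v) := 0$ for $v \notin B_d$. The states of the enlarged chain are those with the following properties.
\begin{enumerate}
\item[(i)] $\sum_{d \in \calA} y_d(v) \leq x(v)$ for every server $v$.
\item[(ii)] If $d$ is intact, then $\sum_v y_d(v) = q_d$. If $d$ is spoiled, then $y_d = 0$ and $q_d \geq 1$.
\end{enumerate}
One may think of each mark as being placed on a different task.

Fix orders on $\calA$ and $S$. A server that holds at least one mark \emph{works for} the first dispatcher that has a mark there. Let $W_d \subset B_d$ be the set of servers that work for $d$. The sets $W_d$ are disjoint, even if the sets $B_d$ are not.

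The component $x$ evolves as the load balancing process, and the attributes of $d$ change only through the following transitions.
\begin{enumerate}
\item[(T1)] \emph{Arrival at $d$.} The counter becomes $\min\{q_d + 1, n_d\}$. If the task joins $C$, then $d$ becomes or stays spoiled and all its marks are erased. If the task joins $v \in B_d$, the dispatcher is intact and the counter has increased, then $y_d(v)$ increases by one.
\item[(T2)] \emph{Potential departure from $v \in W_d$.} Both $q_d$ and $y_d(v)$ decrease by one.
\item[(T3)] \emph{Fictitious departure.} If $q_d \geq 1$, then at rate $m_d - \mu(W_d)$ the counter decreases by one and $x$ does not change. If $d$ is intact, then one of its marks is erased, at the first server that holds one. If $d$ is spoiled and the counter reaches zero, then $d$ becomes intact.
\end{enumerate}
These transitions preserve (i) and (ii).

\begin{lemma}
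\label{lem: independence}
The enlarged chain has a stationary distribution whose $x$-marginal is the law of $X$. Under this distribution the counters are independent, and
\begin{equation}
\label{eq: counter law}
P(q_d = j) = \frac{(1 - \rho_d)\rho_d^{\,j}}{1 - \rho_d^{\,n_d + 1}} \quad \text{for all} \quad 0 \leq j \leq n_d.
\end{equation}
\end{lemma}

\begin{proof}
Start with $x$ distributed as $X$ and all counters equal to zero. The law of $x$ is then constant in time and the attributes range over a finite set. The time averages of the laws of the chain are therefore tight on the countable state space, and any limit point is stationary with the required marginal.

In every state, $q_d$ increases at rate $\lambda(d)\ind{q_d < n_d}$ and decreases at rate $m_d\ind{q_d > 0}$. No transition changes two counters, because the sets $W_d$ are disjoint. So the vector of counters is a Markov chain consisting of independent birth-and-death chains, and its unique stationary law is the product of the laws \eqref{eq: counter law}.
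\end{proof}

In the rest of this section, probabilities refer to this stationary distribution, and $A$ is the rate matrix of the enlarged chain.

\subsection{Dispatchers with a full counter}

We first show that few dispatchers with a full counter are spoiled.

\begin{lemma}
\label{lem: spoiled}
We have
\[
\sum_{d \in \calA} P\left(q_d = n_d,\ d\ \text{is spoiled}\right) \leq \frac{\kappa|C|}{1 - r}.
\]
\end{lemma}

\begin{proof}
Fix $d$ and drop it from the subscripts. Let $\psi(j) := \rho^{n - j} - \rho^n \in [0, 1]$, and let $f$ equal $\psi(q)$ if $d$ is spoiled and zero otherwise. If $d$ is intact, then $Af$ is at most the rate at which $d$ sends tasks to $C$ in the current state. If $d$ is spoiled and $q < n$, then using $\psi(0) = 0$ we get
\[
Af = \rho^{n - q}\left[\lambda(d)(1 / \rho - 1) + m(\rho - 1)\right] = 0.
\]
If $d$ is spoiled and $q = n$, then $Af = -m(1 - \rho)$. By \eqref{eq: zero drift},
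\[
m(1 - \rho)P\left(q = n,\ d\ \text{is spoiled}\right) \leq \gamma_d.
\]
Now sum over $d$, using \eqref{eq: flow to C} and $m(1 - \rho) \geq (1 - r) / \kappa$.
\end{proof}

An intact dispatcher with a full counter has $b_d k$ marks, but these might be concentrated on a few servers. To control the queues at the other servers, we define the \emph{deficit}
\[
\Delta_d := \sum_{v \in B_d} \left(H_d - x(v)\right)^+, \quad \text{where} \quad H_d := \max_{v \in B_d} y_d(v).
\]
If $d$ is intact and $q_d = n_d$, then $H_d \geq k$, and hence
\begin{equation}
\label{eq: meaning of deficit}
\sum_{v \in B_d} \left(k - x(v)\right)^+ \leq \Delta_d.
\end{equation}
The next lemma says that the deficit is of order $b_d$, even after conditioning on the rare event that the counter is full.

\begin{lemma}
\label{lem: deficit}
For all $d \in \calA$ and $z \geq 1$,
\[
P\left(\Delta_d > 2b_d z \mid q_d = n_d\right) \leq \frac{16}{1 - r}\exp\left(-\frac{(1 - r)z}{4\kappa}\right).
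\]
\end{lemma}

\begin{proof}
We again fix $d$ and drop it from the subscripts, and we write $\lambda$ for $\lambda(d)$. In a given state, let $v^* \in B$ be a server with $y(v^*) = H$. The deficit has the following properties.
\begin{enumerate}
\item[(a)] After an arrival at $d$, the deficit is at most $\Delta - 1$ if $\Delta \geq 1$, and at most $b$ if $\Delta = 0$.
\item[(b)] A potential departure from a server in $B$ increases $\Delta$ by at most one.
\item[(c)] If $v^* \notin W$, then a potential departure from $v^*$ does not change $\Delta$.
\item[(d)] No other transition increases $\Delta$.
\end{enumerate}
For (a), note that the deficit becomes zero if the task joins $C$. Suppose that it joins $v \in B$, so that $v$ has a shortest queue in $B$. If $\Delta \geq 1$, then $y(v) \leq x(v) < H$, so $H$ does not change and $\Delta$ drops by one. If $\Delta = 0$, then all the queues in $B$ have at least $H$ tasks and $H$ grows by at most one. Properties (b) and (d) hold because $H$ increases only at arrivals at $d$. Property (c) is clear if $H = 0$. If $H \geq 1$, then $v^*$ works for another dispatcher, so (i) gives $x(v^*) \geq H + 1$, and $v^*$ still has at least $H$ tasks after the departure.

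Define
\[
\delta := \frac{1 - r}{4\kappa b}, \quad \varepsilon := 2\delta^2 \quad \text{and} \quad g(j) := \cosh\left(\delta(j - b)^+\right).
\]
Also let $g^+(j) := g(j + 1) - g(j)$ and $g^-(j) := g(j) - g((j - 1)^+)$, which are nonnegative. We claim that, for all $j \in \N$,
\begin{equation}
\label{eq: properties of g}
g^+ \leq 2\delta g \quad \text{and} \quad (1 - 4\delta)g^+ - g^- \leq \varepsilon(2 - g).
\end{equation}
The first inequality holds because $g(j + 1) \leq \e^\delta g(j)$ and $\delta \leq 1 / 4$. The second holds for $j \leq b$, since then $g = 1$, $g^- = 0$ and $g^+ \leq \cosh\delta - 1 \leq \delta^2$. For $j > b$ it follows from
\[
g^+ - g^- = 2(\cosh\delta - 1)g \leq 2\delta^2 g \quad \text{and} \quad g^+ \geq \sinh(\delta)\sinh(\delta(j - b)) \geq \delta(g - 1).
\]

Consider the bounded function
\[
f := \zeta^{q - n}g(\Delta), \quad \text{where} \quad \zeta := \frac{1 + \varepsilon}{\rho}.
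\]
Below, $g$ and $g^\pm$ are evaluated at $\Delta$. Suppose that $q \geq 1$. By (b)--(d), the change in $f$ divided by $\zeta^{q - n}$ is at most:
\begin{itemize}
\item $\zeta^{-1}g^+ - (1 - \zeta^{-1})g$ at a potential departure from $W$,
\item $-(1 - \zeta^{-1})g$ at a fictitious departure for $d$,
\item $g^+$ at a potential departure from $B \setminus W$, and zero if that server is $v^*$,
\item zero at any other transition that is not an arrival at $d$.
\end{itemize}
The first two kinds have total rate $m$. Whether or not $v^* \in W$, the total coefficient of $g^+$ is at most $m - (1 - r)\mu(v^*)$, because $\zeta^{-1} \leq r$. This is at most $(1 - 4\delta)m$, since $\mu(v^*) \geq 1 / \kappa$ and $m \leq b$. So these transitions contribute to $\zeta^{n - q}Af$ at most
\begin{equation}
\label{eq: departures}
-m(1 - \zeta^{-1})g + (1 - 4\delta)m g^+.
\end{equation}

By (a), an arrival at $d$ replaces $g$ by at most $g - g^-$. Arrivals at $d$ thus make a nonpositive contribution if $q = n$. If $q < n$, then, as $\lambda\zeta \geq m$, they contribute at most
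\begin{equation}
\label{eq: arrivals}
\lambda(\zeta - 1)g - m g^-.
\end{equation}
Note that $\lambda(\zeta - 1) - m(1 - \zeta^{-1}) = m[\varepsilon - \rho + \rho / (1 + \varepsilon)] \leq m\varepsilon$. When $q = 0$ we have $g = 1$, and only arrivals at $d$ change $f$. Combining \eqref{eq: properties of g}--\eqref{eq: arrivals} with $2\delta \leq (1 - r) / 2$ and $\lambda\zeta \leq 2m$, we obtain
\[
Af \leq
\begin{cases}
2m\zeta^{-n} & \text{if } q = 0, \\
2m\varepsilon\zeta^{q - n} & \text{if } 0 < q < n, \\
-m(1 - r)g(\Delta) / 2 & \text{if } q = n.
\end{cases}
\]

By \eqref{eq: counter law}, $\zeta^{j - n}P(q = j) = (1 + \varepsilon)^{j - n}P(q = n)$. Taking expectations and using \eqref{eq: zero drift},
\[
\frac{1 - r}{2}E\left[g(\Delta) \mid q = n\right] \leq 2(1 + \varepsilon)^{-n} + 2\varepsilon\sum_{j = 1}^{n - 1} (1 + \varepsilon)^{j - n} \leq 4.
\]
Finally, $\Delta > 2bz$ implies $g(\Delta) \geq \e^{\delta b z} / 2$, so the lemma follows from Markov's inequality.
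\end{proof}

\section{Proof of the main result}
\label{sec: proof}

The results of Section \ref{sec: marks} provide many dispatchers whose sets $B_d$ are nearly filled to level $k$. We now show that if $u$ stayed below this level for a short time, then these dispatchers would send more tasks to $C$ than \eqref{eq: flow to C} allows. We use that a Poisson variable with mean at most $\eta$ exceeds $3\eta$ with probability at most $\e^{(\e - 1)\eta - 3\eta} \leq \e^{-\eta}$.

\begin{proof}[Proof of Theorem \ref{the: main}]
By Lemma \ref{lem: stationary}, it suffices for \eqref{eq: main} to bound $P(X(u) \leq \ell - s)$ when $X$ is stationary and $X(u) < \infty$ almost surely. Fix an integer $J = J(r, \kappa) \geq 6$ such that $r^{J - 6} \leq (6\e\kappa)^{-6}$. Given an integer $z \geq 1$, let
\[
k := \lfloor\ell\rfloor - (J + 1)z.
\]
We will find a constant $K_1 = K_1(r, \kappa)$ such that
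\begin{equation}
\label{eq: goal}
P\left(X(u) < k - 3z\right) \leq K_1\e^{-z / K_1}.
\end{equation}
This is trivial if $k \leq 0$, so assume that $k \geq 1$. Then $\ell > 0$, and hence $\sum_{d \in \calA} \rho_d^{\,b_d\ell} = |C|$. We run the stationary enlarged chain with this value of $k$ over the time interval $[0, z]$.

\medskip
\noindent\emph{Step 1: many dispatchers receive a burst of tasks.} Let $\Gamma_d$ be the event that $q_d = n_d$ at time zero and that at least $6b_d z$ tasks arrive at $d$ during $(0, z]$. The arrivals after time zero are independent of the state at time zero. Thus the events $\Gamma_d$ are independent by Lemma \ref{lem: independence}.

By \eqref{eq: normalization}, the mean number of arrivals at $d$ lies between $\rho_d b_d z / \kappa$ and $b_d z$. Since $j! \leq j^j$, the probability of exactly $6b_d z$ arrivals is at least
\[
\e^{-b_d z}\left(\frac{\rho_d}{6\kappa}\right)^{6b_d z} \geq \left(\frac{\rho_d}{6\e\kappa}\right)^{6b_d z} \geq \rho_d^{\,Jb_d z}.
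\]
Let $Z$ be the number of events $\Gamma_d$ that occur. Using \eqref{eq: counter law} and $k + Jz \leq \ell - z$, we get
\begin{equation}
\label{eq: M}
M := E[Z] \geq (1 - r)\sum_{d \in \calA} \rho_d^{\,b_d(k + Jz)} \geq (1 - r)r^{-z}|C|.
\end{equation}
By independence and Chebyshev's inequality, $P(Z < M / 2) \leq 4 / M$.

\medskip
\noindent\emph{Step 2: few of these dispatchers are bad.} Call $d$ \emph{bad} if it is spoiled at time zero, if $\Delta_d > 2b_d z$ at time zero, or if there are more than $3b_d z$ potential departures from $B_d$ during $(0, z]$. Let $Z'$ be the number of bad dispatchers for which $\Gamma_d$ occurs. The state at time zero, the later arrivals and the later potential departures are mutually independent. Hence Lemmas \ref{lem: spoiled} and \ref{lem: deficit} give
\begin{equation}
\label{eq: bad}
E[Z'] \leq \frac{\kappa|C|}{1 - r} + M\left[\frac{16}{1 - r}\e^{-(1 - r)z / (4\kappa)} + \e^{-z}\right].
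\end{equation}

\medskip
\noindent\emph{Step 3: the queue of $u$ reaches level $k$.} Let $R$ be the number of tasks sent from $\calA$ to $C$ during $(0, z]$. By \eqref{eq: flow to C}, $E[R] \leq |C|z$. Let $\Omega$ be the event that $\bX(t, u) < k$ for all $t \in [0, z]$.

Suppose that $\Omega$ and $\Gamma_d$ occur and that $d$ is not bad. By \eqref{eq: meaning of deficit}, the nonnegative quantity $\sum_{v \in B_d} (k - \bX(t, v))^+$ is at most $2b_d z$ at time zero, and departures increase it by at most $3b_d z$ in total. Every task arriving at $d$ joins a queue with fewer than $k$ tasks, because $u \in \calN(d)$. So each task that $d$ sends to $B_d$ reduces the quantity by one, and there are at most $5b_d z$ such tasks. As $d$ receives at least $6b_d z$ tasks, it sends at least one to $C$.

It follows that $Z \leq Z' + R$ on $\Omega$. By Markov's inequality, \eqref{eq: M} and \eqref{eq: bad},
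\begin{align*}
P(\Omega) &\leq \frac{4}{M} + \frac{2E[Z' + R]}{M} \\
&\leq \left(4 + \frac{2\kappa}{1 - r} + 2z\right)\frac{r^z}{1 - r} + \frac{32}{1 - r}\e^{-(1 - r)z / (4\kappa)} + 2\e^{-z}.
\end{align*}

\medskip
\noindent\emph{Step 4: conclusion.} If $\bX(z, u) < k - 3z$, then either $\Omega$ occurs or there are more than $3z$ potential departures from $u$ during $(0, z]$. By stationarity, $P(X(u) < k - 3z) \leq P(\Omega) + \e^{-z}$, which proves \eqref{eq: goal}.

Given $s \geq J + 6$, take $z := \lfloor(s - 2) / (J + 4)\rfloor$. Then $\ell - s < \lfloor\ell\rfloor - (J + 4)z = k - 3z$, so \eqref{eq: goal} yields \eqref{eq: main} for a suitable $K$. Smaller values of $s$ are covered by enlarging $K$. Finally, Fatou's lemma gives
\[
\limsup_{t \to \infty} E\left[\left(\ell - \bX(t, u)\right)^+\right] \leq \int_0^\ell \limsup_{t \to \infty} P\left(\bX(t, u) \leq \ell - s\right)ds \leq K^2.
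\]
The bound on the mean follows after enlarging $K$ once more.
\end{proof}

\begin{appendices}

\section{Proofs of various results}
\label{app: proofs}

\begin{proof}[Proof of Lemma \ref{lem: monotonicity}]
Let the arrivals for $\bX$ be a thinning of those for $\bX'$, with the same rankings. Let the potential departures for $\bX'$ be a thinning of those for $\bX$. The order $x \leq x'$ is clearly preserved by potential departures and by arrivals that occur only for $\bX'$.

Consider a common arrival at $d$ that joins $v$ in state $x$. The order can fail only if $x(v) = x'(v) < \infty$. In that case $x$ and $x'$ have the same minimum over $\calN(d)$, and the minimizers for $x'$ form a subset of those for $x$ that contains $v$. Hence $v$ is also the first minimizer for $x'$ in the ranking, and the task joins $v$ in both processes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: stationary}]
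Give $\Nbar$ the topology of the one-point compactification. Potential departures act as continuous maps on the compact space $\Nbar^S$. So does an arrival at $d$ with a given ranking. Indeed, the chosen server is locally constant near a state where some queue in $\calN(d)$ is finite, and near any other state only very long queues are changed. These events have a constant finite total rate, so the process has the Feller property.

Let $\bY$ be the process started from the empty state. By Lemma \ref{lem: monotonicity} and the Markov property, $P(\bY(t) \geq x)$ is nondecreasing in $t$ for every $x \in \N^S$. The sets $\{y : y \geq x\}$ are both open and closed, and their probabilities determine a law on $\Nbar^S$. By compactness, $\bY(t)$ converges weakly to a law $\pi$, which is stationary by the Feller property. Lemma \ref{lem: monotonicity} also gives
\[
\limsup_{t \to \infty} P\left(\bX(t, u) \leq k\right) \leq \pi\left(x(u) \leq k\right).
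\]
If $\pi(x(u) < \infty) = 0$, then the first alternative holds. Otherwise, let $X$ have the law $\pi$ conditioned on $\{x(u) < \infty\}$. This law is stationary because the process can neither enter nor leave that set, and $P(X(u) \leq k) \geq \pi(x(u) \leq k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: criterion}]
Let $\ell_n$ be the index of $(C_n, \calA_n)$. If the expression in \eqref{eq: criterion} exceeds one, then $\ell_n > k$. Conversely, if $\ell_n > k$, then the expression is at least $r^{k - \ell_n}$. So \eqref{eq: criterion} is equivalent to $\ell_n \to \infty$, and the claims follow from Theorems \ref{the: main} and \ref{the: dandelion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: rate}]
Choose $\calA \subset \calN^\alpha(u)$ with $|\calA| = N$. Lower the arrival rates of these dispatchers to $\lambda$, and raise the rates of their servers, including $u$, to $\mu$. Attach new servers of rate $\mu$ to each $d \in \calA$ until its degree is $a$. The original process is equivalent to one in which the new servers start with infinitely many tasks. By Lemma \ref{lem: monotonicity}, it therefore dominates the modified process started from the empty state.

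In the modified network, $(\{u\}, \calA)$ is admissible with $\kappa = 1$, $b_d = a - 1$ and $\rho_d = \lambda / [(a - 1)\mu]$. Its index is \eqref{eq: homogeneous index}, so Theorem \ref{the: main} gives the first claim. For the second, apply Theorem \ref{the: dandelion} to the dandelion with one central server, $N$ dispatchers of degree $a$ and constant rates $\lambda$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: threshold}]
Let $\lambda' := \min\{\lambda, \mu / 2\}$, and let $G_n$ be the dandelion with one central server $u_n$, with $N_n$ dispatchers of degree $a_n$, and with constant rates $\lambda$ and $\mu$.

For (a), apply Corollary \ref{cor: rate} with $(a_n, \lambda', \mu)$ and $r = 1 / 2$. The index is at least a positive constant times $\log N_n / (a_n\log a_n)$, which proves sufficiency. If the condition fails, then $\log N_n = O(a_n\log a_n)$ along a subsequence. Along it $a_n \to \infty$, so eventually $\lambda \leq (a_n - 1)\mu / 2$, and the index \eqref{eq: homogeneous index} of $G_n$ is bounded. By Theorem \ref{the: dandelion}, the central servers do not saturate.

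For (b), we use the reduction in the proof of \cite[Corollary 1]{GBL}. The power-of-$h$ process is the load balancing process of the network in which each dispatcher is split into one dispatcher for each possible sample, with the arrival rate divided equally. Each $d \in \calN_n^{\alpha_n}(u_n)$ has a sample that contains $u_n$, has size at most $h$ and occurs at rate at least $\lambda a_n^{-h}$. Corollary \ref{cor: rate} with $(h, \lambda' a_n^{-h}, \mu)$ gives an index that is at least a positive constant times $\log N_n / \log a_n$. This proves sufficiency.

If the condition in (b) fails, then $N_n \leq a_n^c$ along a subsequence for some constant $c$, and $a_n \to \infty$ along it. Consider $G_n$ under the power-of-$h$ scheme, with $n$ in this subsequence so large that $a_n \geq h$ and $\omega_n := h\lambda / (a_n\mu) < 1$. Each noncentral server is sampled at rate $\omega_n\mu$, and every sample contains a noncentral server. It follows that the split network satisfies \eqref{eq: ergodicity}, and that each noncentral queue is dominated by an $M/M/1$ queue with load $\omega_n$. A task that joins $u_n$ and finds at least $k$ tasks there must have sampled a noncentral queue with at least $k$ tasks. By \eqref{eq: flow} and a union bound over the sample,
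\[
\mu P\left(X_n(u_n) > k\right) \leq h\lambda N_n\omega_n^k.
\]
The right-hand side vanishes along the subsequence if $k > c$, so the servers $u_n$ do not saturate.
\end{proof}

\end{appendices}

\end{document}
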